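\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}

\newcommand{\iC}{\overset{\leftharpoonup}{C}}
\newcommand{\oC}{\overset{\rightharpoonup}{C}}

\begin{document}
\title{A short proof of the Ore-type condition for hamiltonicity in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Consider a $t$-tough graph $G$ of order $n\ge 3$. Shan proved that $G$ is hamiltonian whenever all pairs of nonadjacent vertices have degree sum exceeding $\frac{2n}{t+1}+t-2$, and Sanka and Shan later lowered this bound to $\frac{2n}{t+1}-2$. We give a short, self-contained proof of the sharper result. It uses a single rerouting of a cycle, followed by a single count.

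\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $\delta(G)$, $\kappa(G)$ and $c(G)$ for its minimum degree, connectivity and number of components. A vertex $v$ has degree $d_G(v)$, and has $\deg_G(v,S)$ neighbors in a set $S\subseteq V(G)$. For a subgraph $H$, the set $N_G(H)$ consists of the vertices outside $H$ that have a neighbor in $H$. The least degree sum of $k$ pairwise nonadjacent vertices is denoted by $\sigma_k(G)$, with $\sigma_k(G)=\infty$ if there are no such vertices.

Given a real number $t\ge 0$, a graph $G$ is \emph{$t$-tough} if $c(G-S)\ge 2$ implies $|S|\ge t\cdot c(G-S)$ for all $S\subseteq V(G)$. In particular, a noncomplete $t$-tough graph has $\kappa(G)\ge 2t$. The notion is due to Chv\'atal~\cite{Chvatal}, who conjectured that some constant toughness forces a hamiltonian cycle. By a construction of Bauer, Broersma and Veldman~\cite{BBV}, no constant below $\frac94$ does so.

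For a graph of order $n\ge 3$, the classical sufficient conditions for hamiltonicity are $\delta(G)\ge \frac n2$, due to Dirac~\cite{Dirac}, and $\sigma_2(G)\ge n$, due to Ore~\cite{Ore}. Each has a counterpart for tough graphs.

\begin{THMs}[Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV}]\label{thm:bbhv}
Every $t$-tough graph $G$ of order $n\ge3$ with $\delta(G)>\frac{n}{t+1}-1$ is hamiltonian.
\end{THMs}

\begin{THMs}[Shan~\cite{Shan}]\label{thm:shan}
Every $t$-tough graph $G$ of order $n\ge3$ with $\sigma_2(G)>\frac{2n}{t+1}+t-2$ is hamiltonian.
\end{THMs}

Shan conjectured that the term $+t$ is unnecessary, and Sanka and Shan~\cite{SS} confirmed this. Our aim is a simple proof of Theorem~\ref{thm:shan}. As the argument has no use for the extra term, we prove the sharper statement, which contains both theorems above.

\begin{THM}[Sanka and Shan~\cite{SS}]\label{main}
Every $t$-tough graph $G$ of order $n\ge3$ with $\sigma_2(G)>\frac{2n}{t+1}-2$ is hamiltonian.
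\end{THM}

The graphs $K_{m,m+1}$, with $t=\frac{m}{m+1}$, show that equality cannot be allowed. All the extremal graphs are determined in~\cite{SS}; we do not revisit that part.

The proofs in~\cite{Shan,SS} follow~\cite{BBHV} in using Veldman's $D_\lambda$-cycles~\cite{Veldman}. They choose a cycle $C$ so that the components of $G-V(C)$ are small, and must control the orders of these components each time $C$ is rerouted. The proof in~\cite{Shan} also needs Theorem~\ref{thm:bbhv} and an analysis of crossing chords. The proof in~\cite{SS} needs two lemmas on $D_\lambda$-cycles, a reduction to the case that $G-V(C)$ is connected, and a further round of rerouting.

We make a different choice. Among all cycles whose vertex sets are maximal under inclusion, we take one that leaves a component with as many neighbors as possible, say $\omega$. Then any cycle of $G$ can be enlarged so as to absorb, all at once, the vertices with more than $\omega$ neighbors on it. Such vertices may therefore be dropped freely in a rerouting, and the orders of the components never have to be tracked.

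Several ingredients come from earlier work. The rerouting is that of Chv\'atal and Erd\H{o}s~\cite{CE}. Walking along a cycle past vertices that can be put back later is Ainouche's method of insertible vertices~\cite{Ainouche}. Vertices with many neighbors on the cycle are treated in this way by Chiba et al.~\cite{CFOTY} and in~\cite{Shan}, with thresholds that come from the independence number and the toughness. An outside vertex with the most neighbors on a longest cycle is chosen in~\cite{CFOTY}, and a vertex with a largest fan is chosen by Cheng and Zhang~\cite{CZ} for their path version of a theorem of Ota~\cite{Ota}. Toughness is applied to segments of a cycle in~\cite{BBHV,Shan,SS}, and our closing inequality is essentially the one in~\cite{SS}. The simplification here comes from making $\omega$ itself the threshold.

Section 2 contains one lemma on non-hamiltonian graphs, which involves neither toughness nor a degree hypothesis. Section 3 deduces Theorem~\ref{main} from it. None of the results cited above is assumed.

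\section{Preliminary results}

Each cycle $C$ is given an orientation, in which $v^+$ and $v^-$ are the successor and the predecessor of $v\in V(C)$. The path from $u$ to $v$ along the orientation is $u\oC v$, and the same path traversed backwards is $v\iC u$; it is a single vertex if $u=v$. We call a cycle $C$ of $G$ \emph{maximal} if $V(C)$ is not a proper subset of the vertex set of any cycle of $G$. A maximal cycle need not be a longest one, and the vertex set of every cycle is contained in that of a maximal cycle.

\begin{LEM}\label{lem:cut}
Let $G$ be a $2$-connected non-hamiltonian graph. Then there are an integer $\omega\ge\kappa(G)$, a set $S\subseteq V(G)$, and vertices $x_0,x_1,\ldots,x_\omega$ in pairwise distinct components of $G-S$ such that $\deg_G(x_i,S)\le\omega$ for every $i$.
\end{LEM}

\noindent\textbf{Proof.}\quad
Among all pairs $(C,H)$ in which $C$ is a maximal cycle and $H$ is a component of $G-V(C)$, choose one with $|N_G(H)|$ maximum. Put $W=N_G(H)$ and $\omega=|W|$. Then $W\subseteq V(C)$, and $\omega\ge2$ because $G$ is $2$-connected. List $W$ as $u_1,\ldots,u_\omega$ in order along $C$, with indices modulo $\omega$.

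Let $Z$ be a largest subset of $V(C)\setminus W$ such that
\begin{enumerate}[(a)]
\item $z^-\in Z\cup W$ for every $z\in Z$, and
\item $\deg_G(z,V(C)\setminus Z)>\omega$ for every $z\in Z$.
\end{enumerate}
The empty set has both properties, so $Z$ exists. For $1\le i\le\omega$, let $y_i$ be the first vertex after $u_i$ on $C$ that is not in $Z$, and let $L_i=V(u_i^+\oC y_i)$. Since $u_{i+1}\notin Z$, we have $L_i\subseteq V(u_i^+\oC u_{i+1})$. Hence the sets $L_i$ are pairwise disjoint. By (a), their union is $Z\cup\{y_1,\ldots,y_\omega\}$. Define
\[
S=V(C)\setminus(L_1\cup\cdots\cup L_\omega).
\]

\begin{CLA}\label{claim:absorb}
No cycle of $G$ contains both $V(C)\setminus Z$ and a vertex of $H$.
\end{CLA}

\begin{proof}
If some cycle does, then so does a maximal cycle $C^*$. Suppose that $C^*$ misses a vertex $z\in Z$. By (b), the component of $G-V(C^*)$ containing $z$ has more than $\omega$ neighbors, contrary to the choice of $(C,H)$. So $C^*$ contains all of $V(C)$ as well as a vertex of $H$, which is impossible since $C$ is maximal.
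\end{proof}

\begin{CLA}\label{claim:nopath}
For $i\ne j$, no path of $G$ joins $L_i$ to $L_j$ and has all its internal vertices outside $V(C)\cup V(H)$. In particular, no edge joins $L_i$ to $L_j$.
\end{CLA}

\begin{proof}
Suppose that $Q$ is such a path, with ends $v\in L_i$ and $w\in L_j$. Let $P$ be a path of length at least two from $u_j$ to $u_i$ with all its internal vertices in $H$. The paths $v\oC u_j$ and $w\oC u_i$ are disjoint, as they lie in $u_i^+\oC u_j$ and $u_j^+\oC u_i$, respectively. Thus
\[
v\oC u_j\,P\,u_i\iC w\,Q\,v
\]
is a cycle through a vertex of $H$. The only vertices of $C$ that it misses are those of $L_i$ before $v$ and those of $L_j$ before $w$. These all belong to $Z$, contradicting Claim~\ref{claim:absorb}.
\end{proof}

The only vertex of $W$ that could lie in $L_i$ is $u_{i+1}$. But $u_{i+1}$ is adjacent to $u_{i+1}^+\in L_{i+1}$, so Claim~\ref{claim:nopath} rules this out. Hence $W\subseteq S$, and $H$ is a component of $G-S$. Also $W$ separates $H$ from $y_1$, which gives $\omega\ge\kappa(G)$. If $G-S$ had a path joining two different sets $L_i$, then a shortest such path would avoid $H$ and have no internal vertex on $C$, contrary to Claim~\ref{claim:nopath}. Therefore $H,y_1,\ldots,y_\omega$ lie in pairwise distinct components of $G-S$.

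It remains to pick a suitable vertex in each of these components. Any $x_0\in V(H)$ has $\deg_G(x_0,S)\le|W|=\omega$. For $1\le i\le\omega$, the set $Z_i=Z\cup\{y_i\}$ lies in $V(C)\setminus W$, satisfies (a), and is larger than $Z$. So it violates (b): some $x_i\in Z_i$ has
\[
\deg_G(x_i,S)\le\deg_G(x_i,V(C)\setminus Z_i)\le\omega.
\]
If $x_i\ne y_i$, then $x_i\in Z$ has more than $\omega$ neighbors in $V(C)\setminus Z$, and so one of them is $y_i$. In either case, $x_i$ lies in the component of $G-S$ containing $y_i$. This proves Lemma~\ref{lem:cut}.
\qed

\section{Proof of Theorem~\ref{main}}

Let $G$ be a non-hamiltonian $t$-tough graph of order $n\ge3$. We show that $\sigma_2(G)\le\frac{2n}{t+1}-2$.

If $G$ is not $2$-connected, then $c(G-T)\ge2$ for some set $T$ with $|T|\le1$, and so $t\le\frac12$. Two vertices in different components of $G-T$ have degree sum at most $(n-|T|-2)+2|T|$. Hence
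\[
\sigma_2(G)\le n-1\le\frac{4n}{3}-2\le\frac{2n}{t+1}-2.
\]

Now let $G$ be $2$-connected, and take $\omega$, $S$ and $x_0,\ldots,x_\omega$ from Lemma~\ref{lem:cut}. Then $\omega\ge\kappa(G)\ge\max\{2,2t\}$. Since $c(G-S)\ge\omega+1$, toughness gives $|S|\ge t(\omega+1)$. It follows that $n\ge|S|+\omega+1\ge(t+1)(\omega+1)$, that is, $\omega+1\le\frac{n}{t+1}$.

Let $D_i$ be the component of $G-S$ containing $x_i$. As $x_i$ has at most $\omega$ neighbors outside $D_i$, we have $d_G(x_i)+1\le|V(D_i)|+\omega$. Summing over $i$ and using $\omega-t\ge0$, we obtain
\begin{align*}
\sum_{i=0}^{\omega}\bigl(d_G(x_i)+1\bigr)
&\le n-|S|+\omega(\omega+1)
\le n+(\omega-t)(\omega+1)\\
&\le n+(\omega-t)\frac{n}{t+1}
=(\omega+1)\frac{n}{t+1}.
\end{align*}
So the pairwise nonadjacent vertices $x_0,\ldots,x_\omega$ have average degree at most $\frac{n}{t+1}-1$. The two of smallest degree among them have degree sum at most $\frac{2n}{t+1}-2$, as required.
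\qed

\medskip
\noindent\textbf{Remark.}
Taking the $k+1$ vertices of smallest degree in the last step proves slightly more: for $k\ge2$, every $k$-connected $t$-tough graph $G$ of order $n$ with $\sigma_{k+1}(G)>(k+1)\bigl(\frac{n}{t+1}-1\bigr)$ is hamiltonian.

\end{document}
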